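# A short proof of the Weis–Shirokov pure-state decomposition theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weis and Shirokov proved that a quantum state with finite expected values of two positive, possibly unbounded, operators is an integral of pure states with the same expected values. We give a one-page proof based on Parseval's identity and the intermediate value theorem. It yields a countable sum in place of the integral, which answers one of their questions. Their theorems on extreme points and convex functions follow directly. We also give short proofs of their two theorems on general convex sets, and answer their question on three-party systems in the negative.

## 1. Statement and previous work

Let $\mathcal H$ be a separable complex Hilbert space. A *state* is a positive trace-class operator of trace one. It is *pure* if it has the form $|\psi\rangle\langle\psi|$. "Basis" always means orthonormal basis.

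Let $H$ be a positive self-adjoint operator, and let $P_m$ be its spectral projection for $[0,m]$. As in [WS], for a positive trace-class operator $A$ we put
$$\operatorname{Tr}HA=\sup_m \operatorname{Tr}(HP_mA)\in[0,\infty].$$

**Theorem 1.** *Let $H_1,H_2$ be positive self-adjoint operators on $\mathcal H$, and let $\rho$ be a state with $E_k:=\operatorname{Tr}H_k\rho<\infty$ for $k=1,2$. Then there are pure states $\sigma_n$ and weights $p_n>0$ with sum $1$ such that*
$$\rho=\sum_n p_n\sigma_n,\qquad \operatorname{Tr}H_k\sigma_n=E_k\quad\text{for all $n$ and } k=1,2 .$$
*The sum converges in trace norm. The number of terms is the rank of $\rho$, which is finite or countably infinite.*

### Previous results

The main theorem of Weis and Shirokov [WS, Corollary 13] is this statement with the sum replaced by an integral over a Borel probability measure, and with the equalities holding almost surely. We use the numbering of the arXiv version dated 4 June 2020. The case of one operator is in [WS2].

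Their proof has five steps:

1. Every point of a convex set lies in the relative algebraic interior of the face it generates.
2. A generalized affine constraint lowers the dimension of that face by at most one.
3. The classification of closed faces of the state space excludes faces of dimension one or two. Hence the extreme points under two constraints are pure.
4. The sets defined by inequality constraints are $\mu$-compact (Holevo–Shirokov), so a noncompact Choquet theorem (Protasov–Shirokov) applies.
5. A barycentre formula for lower semicontinuous affine functions passes from inequalities to equalities.

Step 1 has since received simpler proofs by Díaz Millán and Roshchina [DR] and by Weis [W]. To my knowledge, the argument above with this improvement is the simplest existing proof of the full theorem.

In finite dimensions, Theorem 1 follows from the rank-one decomposition of Huang and Zhang [HZ], which extends work of Sturm and Zhang [SZ]. An inductive proof of a finite decomposition also appears in [TZBW].

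In infinite dimensions, [WS, Question 2] asks for conditions under which a countable decomposition exists. Lopez [L] addressed this question and gave an obstruction for decompositions along an orthonormal basis. There is no conflict with Theorem 1, whose pure states need not be orthogonal.

### What is new

The proof in Section 2 uses none of the five steps. It needs no faces, no compactness and no measures on the state space. It also gives more:

- The decomposition is countable for **all** $H_1,H_2$, which answers [WS, Question 2]. It has the least possible number of terms.
- The maximum principle [WS, Theorem 5] holds for every convex function that is bounded above, without semicontinuity (Section 3).

Section 5 gives a three-qubit counterexample answering [WS, Question 3].

The proof combines two classical ideas. The first is that applying $\rho^{1/2}$ to a basis decomposes $\rho$. This goes back to Schrödinger; see [HJW]. The second is that an operator of trace zero has zero diagonal in some basis. See Fillmore [Fi] for matrices and Fan [Fa, Theorem 1] for a more general result on operators. Lemma 2 is a form of this fact. We prove it from scratch, using the choice of phase familiar from proofs of the Toeplitz–Hausdorff theorem.

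## 2. The proof

For an everywhere defined Hermitian sesquilinear form $a$, write $a[x]=a(x,x)$. Call $a$ *traceless* if, for every basis $(e_n)$, the series $\sum_n a[e_n]$ converges absolutely and has sum $0$.

**Lemma 2.** *If $a,b$ are traceless forms on a separable complex Hilbert space, there is a basis $(u_n)$ with $a[u_n]=b[u_n]=0$ for all $n$.*

*Proof.* We run the following argument twice: first for $a=0$, which proves the lemma for a single form, and then for general $a$.

Let $U$ be a maximal orthonormal set of vectors $u$ with $a[u]=b[u]=0$. Suppose that $M=U^\perp$ is nonzero. Every basis of $M$ completes $U$ to a basis of the whole space, so $a$ and $b$ are traceless on $M$.

Choose a basis $(e_n)$ of $M$ with $a[e_n]=0$ for all $n$. In the first run any basis will do. In the second, apply the single-form case to the restriction of $a$ to $M$.

The numbers $b[e_n]$ sum to zero, and by maximality none of them is zero. So two of the basis vectors, $e$ and $f$, satisfy $b[e]<0<b[f]$. Multiply $f$ by a phase so that $\operatorname{Re}a(e,f)=0$. The unit vectors
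$$w_t=(\cos t)\,e+(\sin t)\,f\in M$$
then satisfy $a[w_t]=0$ for all real $t$. The trigonometric polynomial $b[w_t]$ is negative at $0$ and positive at $\pi/2$, so it vanishes at some $t$. This $w_t$ can be added to $U$, a contradiction. ∎

We need two immediate consequences of the definition of $\operatorname{Tr}HA$. By the spectral theorem,
$$\operatorname{Tr}H|v\rangle\langle v|=\begin{cases}\|H^{1/2}v\|^2,& v\in\operatorname{dom}H^{1/2},\\ \infty,&\text{otherwise.}\end{cases}\tag{1}$$
By monotone convergence in $m$, every trace-norm convergent sum of positive operators satisfies
$$\operatorname{Tr}H\Big(\sum_nA_n\Big)=\sum_n\operatorname{Tr}HA_n.\tag{2}$$

*Proof of Theorem 1.* Put $R=\rho^{1/2}$ and $X=(\ker\rho)^\perp$. For every basis $(e_n)$ of $X$ we have
$$\sum_n\|Re_n\|^2=1,\qquad \sum_n|Re_n\rangle\langle Re_n|=\rho.\tag{3}$$
The first identity says $\operatorname{Tr}\rho=1$. The second is Parseval's identity $\sum_n|\langle e_n,Rx\rangle|^2=\|Rx\|^2$, which applies because $Rx\in X$ for all $x\in\mathcal H$. The operator series converges in trace norm, since its remainders are positive and their traces tend to $0$.

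By (1), (2) and (3), each $Re_n$ lies in $\operatorname{dom}H_k^{1/2}$, and
$$\sum_n\|H_k^{1/2}Re_n\|^2=E_k.\tag{4}$$
Every unit vector of $X$ belongs to some basis. Hence the Hermitian forms
$$a_k(x,y)=\langle H_k^{1/2}Rx,\,H_k^{1/2}Ry\rangle-E_k\langle Rx,Ry\rangle,\qquad k=1,2,$$
are defined on all of $X$. By (3) and (4) they are traceless.

Lemma 2 gives a basis $(u_n)$ of $X$ such that
$$\|H_k^{1/2}Ru_n\|^2=E_k\|Ru_n\|^2\qquad\text{for all $n$ and }k=1,2.$$
Put $p_n=\|Ru_n\|^2$, which is positive since $R$ is injective on $X$, and put $\sigma_n=p_n^{-1}|Ru_n\rangle\langle Ru_n|$. Then (3), for the basis $(u_n)$, is the required decomposition. It has $\dim X=\operatorname{rank}\rho$ terms. ∎

**Remark.** The maximal set $U$ exists by Zorn's lemma, but it can also be built one vector at a time. Fix an injective Hilbert–Schmidt operator $T$. Among the unit vectors $u$ that satisfy $a[u]=b[u]=0$ and are orthogonal to those already chosen, pick $u_n$ with $\|Tu_n\|$ at least half the supremum of $\|Tu\|$. Stop if there are none. If the process never stops, then $\|Tu_n\|\to0$. Any vector $u$ that could still be added would then satisfy $Tu=0$, which is impossible.

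## 3. Extreme points, barycentres and convex functions

We now recover Theorems 3, 4 and 5 and Corollary 12 of [WS].

Fix $\alpha_1,\alpha_2\in\mathbb R$. For each $k\in\{1,2\}$ impose one of the two constraints
$$\operatorname{Tr}H_kA\le\alpha_k\qquad\text{or}\qquad\operatorname{Tr}H_kA=\alpha_k.$$
Let $S$ be the convex set of states satisfying the chosen constraints, and let $P$ be the set of pure states in $S$. Let $S'$ be the set of positive operators of trace at most one that satisfy the same constraints.

**Corollary 3.**

(a) *Every $\rho\in S$ is the barycentre of a probability measure concentrated on a countable subset of $P$.*

(b) *We have $\operatorname{ext}S=P$. Every extreme point of $S'$ has rank at most one.*

(c) *If both constraints are inequalities, then $P$ is closed and $S$ is its closed convex hull.*

(d) *If $f:S\to[-\infty,\infty]$ is convex, and is either lower semicontinuous or bounded above, then $\sup_Sf=\sup_Pf$.*

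*Proof.* (a) Take $\sum_np_n\delta_{\sigma_n}$ from Theorem 1.

For the other parts, split the decomposition in Theorem 1 after $N\geq1$ terms:
$$\rho=(1-t_N)\rho_N+t_N\tau_N,\qquad t_N=\sum_{n>N}p_n.\tag{5}$$
Here $\rho_N$ and $\tau_N$ are the normalized head and tail, with $\tau_N=\rho$ if the tail is empty. By (2), both have the same two expected values as $\rho$. Also $t_N\to0$ and $\rho_N\to\rho$. If $\rho\in S$, then $\rho_N\in\operatorname{conv}P$ and $\tau_N\in S$.

(b) If $\rho$ is extreme in $S$, then (5) with $N=1$ gives $\rho=\rho_1\in P$. Conversely, pure states are extreme even among all states.

If $A\ne0$ is extreme in $S'$, apply (5) with $N=1$ to $\rho=A/\operatorname{Tr}A$ and multiply by $\operatorname{Tr}A$. Both $(\operatorname{Tr}A)\rho_1$ and $(\operatorname{Tr}A)\tau_1$ lie in $S'$, so $A=(\operatorname{Tr}A)\rho_1$.

(c) Each map $\rho\mapsto\operatorname{Tr}H_k\rho$ is a supremum of continuous functions, so $S$ is closed. Hence $P=\{\rho\in S:\rho^2=\rho\}$ is closed. The set $\operatorname{conv}P$ is dense in $S$ because $\rho_N\to\rho$.

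(d) We may assume $\sup_Pf<\infty$. Let $c>\sup_Pf$ be real and let $\rho\in S$. Convexity gives $f(\rho_N)\le c$. If $f$ is lower semicontinuous, then $f(\rho)\le c$ follows. If $f\le B$ for a real number $B$, then (5) gives
$$f(\rho)\le(1-t_N)c+t_NB\longrightarrow c .$$
In both cases $\sup_S f\le c$. Now let $c$ decrease to $\sup_P f$. ∎

Two further clauses of [WS] follow from (c). First, the topological support of the measure in (a) consists of pure states satisfying both inequalities. Second, if $S$ is compact then so is $P$, and an upper semicontinuous function attains its supremum on $P$ when $S\neq\emptyset$. This gives the attainment clause of [WS, Theorem 5], whose spectral hypothesis serves only to make $S$ compact.

## 4. The theorems on general convex sets

The results above do not need Theorems 1 and 2 of [WS], but those theorems also have short proofs.

Let $K$ be a convex subset of a real vector space, and let $x\in K$. A *face* of $K$ is a convex subset that contains the endpoints of every segment in $K$ whose interior it meets. Let $F_K(x)$ be the smallest face containing $x$, and put
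$$L_K=\{v:\ x\pm\varepsilon v\in K\text{ for some }\varepsilon>0\}.$$
A map $f:K\to\mathbb R\cup\{+\infty\}$ is *generalized affine* if it preserves convex combinations, with the convention $0\cdot\infty=0$.

The description of $F_K(x)$ through the cone of feasible directions is due to [DR]. In the proof below, the single identity (6) replaces the planar constructions used in [DR] and [W].

**Proposition 4** ([WS, Theorems 1 and 2]).

(a) *The set $L_K$ is a linear space, and*
$$\operatorname{aff}F_K(x)=x+L_K=\{y:\ x\pm\varepsilon(y-x)\in F_K(x)\text{ for some }\varepsilon>0\}.$$
*In particular, $x$ lies in the relative algebraic interior of $F_K(x)$.*

(b) *Let $f$ be generalized affine, let $\alpha\in\mathbb R$, and let $C$ be $\{f\le\alpha\}$ or $\{f=\alpha\}$. If $x\in C$, then $L_C$ has codimension at most one in $L_K$. In particular, if $\dim F_C(x)=m<\infty$, then $\dim F_K(x)\in\{m,m+1\}$.*

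*Proof.* Translate so that $x=0$.

(a) The set $Q=\bigcup_{t>0}tK$ is a convex cone containing $0$, so $L_K=Q\cap(-Q)$ is a linear space. Suppose $y,z\in K$, $0<\lambda<1$ and $w=\lambda y+(1-\lambda)z\in L_K$. Then
$$-\lambda y=(1-\lambda)z+(-w)\in Q.\tag{6}$$
So $y\in L_K$, and likewise $z\in L_K$. Thus $K\cap L_K$ is a face containing $0$, and $F_K(0)\subseteq L_K$.

Conversely, if $v\in L_K$, then $0$ is the midpoint of two points $\pm\varepsilon v\in K$. Hence $\pm\varepsilon v\in F_K(0)$ and $v\in\operatorname{aff}F_K(0)$. This proves (a).

(b) Subtract $f(0)$ from $f$ and $\alpha$, so that $f(0)=0$. Then $f(ty)=tf(y)$ for $y\in K$ and $0<t\le1$. Hence $g(ty)=tf(y)$, for $t>0$ and $y\in K$, is a well-defined positively homogeneous extension of $f$ to $Q$. It is additive because $f$ preserves convex combinations.

For $v\in L_K$ we have $g(v)+g(-v)=0$, so $g$ is finite and linear on $L_K$. If also $g(v)=0$, then $f(\pm\varepsilon v)=f(0)$ for small $\varepsilon>0$, so $v\in L_C$. Thus
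$$\ker(g|_{L_K})\subseteq L_C\subseteq L_K.$$
The statement about dimensions follows from (a), applied to $K$ and to $C$. ∎

## 5. Three parties

Apply Theorem 1 to $H_A\otimes1$ and $1\otimes H_B$. It shows that a bipartite state with finite marginal energies decomposes into pure states with the same marginal energies. Question 3 of [WS] asks whether this extends to more parties. The counterexample for three operators in [WS] uses noncommuting operators, so it does not settle the question.

**Proposition 5.** *Give each of three qubits the Hamiltonian $|1\rangle\langle1|$. Put*
$$u=|000\rangle+|101\rangle+|110\rangle,\qquad v=|011\rangle+|101\rangle+i|110\rangle.$$
*The state $\rho=\frac16(|u\rangle\langle u|+|v\rangle\langle v|)$ is not the barycentre of any probability measure on pure states having the same three marginal energies as $\rho$.*

*Proof.* Integrating the expected value of the projection onto $\ker\rho$ shows that such a measure is concentrated on states given by unit vectors $\psi=\alpha u+\beta v$. We show that no such vector has the required energies.

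Consider a state supported on the span of $|000\rangle,|011\rangle,|101\rangle,|110\rangle$, with diagonal entries $r_0,r_1,r_2,r_3$ in this order. Its marginal energies are $r_2+r_3$, $r_1+r_3$ and $r_1+r_2$. Together with $\sum_j r_j=1$, these determine all four entries.

The entries of $\rho$ are $\frac16,\frac16,\frac13,\frac13$. So $\psi$ would have to satisfy
$$|\alpha|^2=|\beta|^2=\tfrac16,\qquad|\alpha+\beta|^2=|\alpha+i\beta|^2=\tfrac13 .$$
These equations force $\operatorname{Re}\bar\alpha\beta=\operatorname{Im}\bar\alpha\beta=0$, whereas $|\bar\alpha\beta|=\frac16$. ∎

Tensoring with a pure product state gives a counterexample for any larger number of parties. The example adapts the known fact that complex $4\times4$ correlation matrices have extreme points of rank two [CV].
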